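\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PQ}{\mathcal P(Q)}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\XX}{\mathfrak X}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\VQ}{\operatorname{Vec}(Q)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nb}[2]{[\![#1,#2]\!]}
\newcommand{\eps}{\varepsilon}

\title{A Chow--Rashevskii theorem and minimal time\\ in the space of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global approximate controllability of the nonlocal continuity equation on a compact manifold, driven by finitely many bounded controls that depend only on time. The Lie brackets are only required to span the values at two points and the $2$-jets at one point, and a nonlocal drift is allowed. Every Lipschitz rearrangement of the particles is carried out to accuracy $\eps$ in time polynomial in $1/\eps$, uniformly in the initial measure and hence in the number of particles. For analytic dynamics on the torus, polynomial time is necessary. Finally, we show that the result applies to an open and dense set of pairs of nonlocal vector fields.

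\smallskip\noindent\textbf{MSC:} 93B05, 93B27, 49J20, 49Q22, 35Q49.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with a population of identical interacting particles, all of which receive the same control signal. The distribution of the particles obeys a nonlocal continuity equation. The state is therefore a probability measure, whereas the control may consist of just two bounded functions of time.

Averboukh and Kolpakova \cite{AK} characterized the minimal time needed to bring such a system to a closed target: its Kruzhkov transform is the unique viscosity solution of a Dirichlet problem. Their theory allows this time to be infinite. We ask when it is finite and how large it can be. In finite dimension, finiteness is governed by the Chow--Rashevskii theorem, and by Lobry's theorem \cite{Lo} that two generic vector fields suffice. We prove counterparts of both in the space of probability measures.

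Our results are the following.
\begin{enumerate}
\item Suppose that the control can bring two marked particles together, can contract near one marked particle, and can steer a $2$-jet along a Dirac mass. Then any $\ell$-Lipschitz map can be imposed on the population, with accuracy $\eps$, in time $(\ell/\eps)^\gamma$ (Theorem~\ref{th:main}). The exponent depends only on the system. The dynamics need not be symmetric or affine in the control.
\item These hypotheses follow from a rank condition on Lie brackets, tested in spaces of fixed finite dimension (Theorem~\ref{th:rank}). Any smooth nonlocal drift is allowed once the bound on the control exceeds a threshold. The threshold does not depend on the initial measure, the target or the accuracy.
\item The hypotheses hold for an open and dense set of pairs of nonlocal vector fields (Theorem~\ref{th:generic}).
\item The minimal time from any nonatomic measure to any target with nonempty interior is finite. From a measure with bounded density to a ball of radius $\eps$, it is at most polynomial in $1/\eps$. For analytic dynamics on the $d$-dimensional torus, some such ball requires time at least $c\eps^{-d/(d+2)}$ (Theorems~\ref{th:value} and~\ref{th:lower}).
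\end{enumerate}
Unlike \cite{AK}, we assume that the data are smooth and that the particles move on a compact manifold. Our hypotheses are sufficient conditions, and we do not determine the optimal exponent.

Let us compare this with earlier work. The control of the continuity equation as a problem about ensembles was advocated by Brockett \cite{Br}. Controllability and minimal time have been studied extensively for controls that depend on the position of the particle \cite{AC,CM,DMR}. For controls depending only on time, and without interaction or drift, Agrachev and Sarychev \cite{AS1,AS2} proved generic controllability of finite ensembles. They also proved approximate controllability of diffeomorphisms, assuming that the Lie algebra approximates \emph{every} vector field. A density assumption likewise underlies the infinite-dimensional Chow theorem of \cite{KM}. Explicit pairs of fields with this property on compact homogeneous spaces are constructed in \cite{JC}. Controllability of all finite ensembles does not by itself pass to the continuum, for lack of uniformity \cite{CLLS}. Constructions for particular neural architectures are given in \cite{GRR,RZ}.

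For interacting particles, Agrachev and Letrouit proved generic controllability when the number of particles is fixed. They asked for an infinite-dimensional version of Lobry's theorem, with the control of measures in view \cite[Section~1.4]{AL}. Theorem~\ref{th:generic} is such a version. Local controllability of projections of the nonlocal equation is studied in \cite{GPS}. Boulard, Hayat, Piccoli and Tr\'elat \cite{BHPT} developed the bracket calculus of nonlocal fields. They left open the problem of deriving from rank conditions controllability with a cost that is uniform in the number of agents. Theorems~\ref{th:main} and~\ref{th:rank} give such a result on compact manifolds.

The proof gathers almost all of the mass into a tiny cluster, rearranges the cluster, and expands it again. At a small scale, control of $2$-jets cancels the interaction and supplies all quadratic vector fields. The gathering step is a quantitative form of an argument of Margulis \cite{Ma}. Rescaling near a contraction in order to produce vector fields is familiar from the theory of pseudogroups \cite{LR}. Rearranging by shears is close to \cite{RZ}, and clustering before transport is used in \cite{GRR}. The lower bound is an entropy count in the manner of \cite{KT}.

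Section~\ref{s:prel} fixes the notation. Section~\ref{s:statement} states the hypotheses and shows that they allow the mass to be concentrated. The main theorem is proved in Section~\ref{s:main}. Sections~\ref{s:rank} and~\ref{s:generic} treat the rank condition and genericity. Section~\ref{s:value} returns to the value function, and Section~\ref{s:example} contains an example. Two technical proofs are placed in the appendices.

\section{Preliminaries}\label{s:prel}
Throughout, $Q$ is a compact connected Riemannian manifold without boundary, of dimension $d\geq2$. Its distance $\rho$ is scaled so that the diameter is at most $1$. Closed balls in $Q$ are denoted by $\mathbb B_r(x)$, and $B_r$ is the closed ball of $\rd$ centered at the origin. The space $\PQ$ of Borel probability measures carries the Wasserstein distance $W_2$ and is compact. We write $T\sharp m$ for a push-forward, $\VQ$ for the space of smooth vector fields, $v\varphi$ for the derivative of a function $\varphi$ along $v$, and $j^2_x$ for the $2$-jet at $x$. Positive constants $c,C$ may change from line to line.

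A \emph{nonlocal vector field} is a map $g(x,m)\in T_xQ$, where $x\in Q$ and $m\in\PQ$. We put $g_m=g(\cdot,m)$. We call $g$ \emph{smooth} if there are maps $\delta^jg(x,m;y_1,\dots,y_j)\in T_xQ$, $j\ge0$, with $\delta^0g=g$, such that $m\mapsto\delta^jg(\cdot,m;\cdot)$ is continuous in the $C^\infty$ topology on $Q^{j+1}$ and
\[
\delta^jg(x,m';y)-\delta^jg(x,m;y)=\int_0^1\!\!\int_Q\delta^{j+1}g\big(x,(1-t)m+tm';y,y'\big)\,(m'-m)(dy')\,dt .
\]
These derivatives are normalized to have zero Riemannian mean in each $y_i$. The space $\XX$ of smooth nonlocal fields is topologized by the norms
\[
\|g\|_k=\max_{j\leq k}\ \sup_m\|\delta^jg(\cdot,m;\cdot)\|_{C^k(Q^{j+1})}.
\]
It contains $\VQ$, and all fields $F(x,\int\Gamma(x,y)m(dy))$ with smooth $F$ and $\Gamma$.

If $\phi$ depends smoothly on $m$, we set $D_g\phi(m)=\int_Q d_y\delta\phi(m;y)\,g(y,m)\,m(dy)$. The bracket of $g,g'\in\XX$, called the Lie--Lions bracket in \cite{BHPT}, is
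\begin{equation}\label{bracket}
\nb{g}{g'}_m=[g_m,g'_m]+D_gg'(\cdot,m)-D_{g'}g(\cdot,m).
\end{equation}
By the product rule, it is a continuous bilinear operation on $\XX$.

\section{Statement of the problem}\label{s:statement}
Let $U$ be a compact metric space. We consider the equation
\begin{equation}\label{dyn}
\partial_tm(t)+\operatorname{div}\big(f(x,m(t),u(t))\,m(t)\big)=0,\qquad m(0)=\mu,\quad u(t)\in U.
\end{equation}

\begin{hypothesis}\label{h1}
The map $u\mapsto f(\cdot,\cdot,u)$ is continuous from $U$ to $\XX$.
\end{hypothesis}

Unless stated otherwise, a \emph{control} is piecewise constant. It is a finite list $w=((u_1,t_1),\dots,(u_k,t_k))$ of values and durations, and $|w|=\sum t_i$. We denote by $\Phi^w_\mu$ the diffeomorphism of $Q$ obtained at time $|w|$ from
\[
\partial_t\Phi_t(x)=f(\Phi_t(x),\Phi_t\sharp\mu,u(t)),\qquad\Phi_0=\Id .
\]
The final state of \eqref{dyn} is $w\mu=\Phi^w_\mu\sharp\mu$. Running the reversed list from $w\mu$ with the dynamics $-f$ gives the inverse diffeomorphism. The regularity of these flows is discussed in Appendix~\ref{s:flows}. In particular,
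\begin{equation}\label{lip}
\begin{split}
\rho(\Phi^w_\mu x,\Phi^w_\nu y)&\leq Ce^{C|w|}\big(\rho(x,y)+W_2(\mu,\nu)\big),\\
\rho(\Phi^w_\mu x,\Phi^w_\mu y)&\geq ce^{-C|w|}\rho(x,y).
\end{split}
\end{equation}

For a closed target $M\subset\PQ$, let $\Val(\mu)$ be the infimum of the times $t$ at which $m(t)\in M$. As in \cite{AK}, the infimum is taken over relaxed controls, for which the velocity is $\int_Uf(x,m(t),u)\xi(du|t)$. Our upper bounds use piecewise constant controls, while the lower bounds hold for relaxed ones.

The next hypothesis concerns at most two marked particles.

\begin{hypothesis}\label{h2}
For each of the dynamics $f$ and $-f$, and for all $\mu\in\PQ$ and $x,y\in Q$:
\begin{enumerate}
\item[(a)] $\|D\Phi^w_\mu(x)\|<1$ for some control $w$;
\item[(b)] $\inf_w\rho(\Phi^w_\mu x,\Phi^w_\mu y)=0$.
\end{enumerate}
\end{hypothesis}

If $\mu=\delta_p$, then $m(t)=\delta_{\Phi_t(p)}$. Hence the jet $j^2_p\Phi_t$, which includes the point $\Phi_t(p)$, solves a closed system of ordinary differential equations. The last hypothesis concerns only this finite-dimensional system.

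\begin{hypothesis}\label{h3}
\begin{enumerate}
\item[(a)] The one-particle system $\dot x=f(x,\delta_x,u)$ can be steered from any point of $Q$ to any other.
\item[(b)] There are $p\in Q$, $u_1,\dots,u_k\in U$ and $t^*\in(0,\infty)^k$ with the following property. For $w(t)=((u_i,t_i))_{i\leq k}$, the map $t\mapsto j^2_p\Phi^{w(t)}_{\delta_p}$ sends $t^*$ to $j^2_p\Id$ and is a submersion at $t^*$.
\end{enumerate}
\end{hypothesis}

\subsection{Concentration of mass}

\begin{proposition}\label{p:gather}
Assume Hypotheses~\ref{h1}--\ref{h3}. For all $\mu\in\PQ$, $q\in Q$ and $\kappa\in(0,1/2]$, there is a control $w$ with
\[
|w|\leq C\log(1/\kappa),\qquad (w\mu)(\mathbb B_\kappa(q))\geq1-\kappa .
\]
The same holds for $-f$.
\end{proposition}

\begin{proof}
Hypothesis~\ref{h2} and the compactness of $Q^2\times\PQ$ give numbers $\varrho_0>0$, $\theta<1$ and a finite set of controls such that:
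\begin{enumerate}
\item[(i)] for all $x,m$, one of these controls satisfies $\|D\Phi^w_m\|\leq\theta$ on $\mathbb B_{\varrho_0}(x)$;
\item[(ii)] for all $x,y,m$, one of them satisfies $\rho(\Phi^w_mx,\Phi^w_my)<\varrho_0/2$.
\end{enumerate}
A control from (i) maps $\mathbb B_\varrho(x)$ into a ball of radius $\theta\varrho$ whenever $\varrho\le\varrho_0$. Choose $\varrho_1\leq\varrho_0$ so that the flows in (ii) map each $\mathbb B_{\varrho_1}(x)$ into $\mathbb B_{\varrho_0/2}(\Phi^w_mx)$. Applying (ii) once and (i) a fixed number of times, we can map any two balls of radius $\varrho_1$ into a single ball of radius $\varrho_1$. The time required is bounded independently of the current measure.

Cover $Q$ by $J\ge2$ balls of radius $\varrho_1$. If mass $a$ lies outside a given ball of radius $\varrho_1$, then one of the $J$ balls contains at least $a/J$ of this mass. Merging the two balls leaves at most $(1-1/J)a$ outside. We do this $j$ times and then apply (i) $j$ more times. Thus, given $\kappa'\le1/2$, in time $C\log(1/\kappa')$ we reach a measure $m$ with $m(\mathbb B_{\kappa'}(x))\geq1-\kappa'$ for some $x$.

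Next, the one-particle system joins any two points in bounded time. Indeed, by Hypothesis~\ref{h3}(b) and the implicit function theorem, $p$ has an open neighborhood $O$ any two points of which are joined by a control $w(t)$ with $t$ near $t^*$. By Hypothesis~\ref{h3}(a) and compactness, finitely many controls suffice to steer every point into $O$, both for $f$ and for $-f$.

Apply to $m$ a control of bounded duration that steers $\delta_x$ to $\delta_q$. Since $W_2(m,\delta_x)\leq2\sqrt{\kappa'}$, estimate \eqref{lip} shows that $\mathbb B_{\kappa'}(x)$ is mapped into $\mathbb B_{C\sqrt{\kappa'}}(q)$. It remains to take $\kappa'=c\kappa^2$. Everything used here is also available for $-f$.
\end{proof}

\subsection{Stability of the hypotheses}

\begin{proposition}\label{p:stable}
Let $f$ satisfy Hypotheses~\ref{h1}--\ref{h3}, and let $\tilde f$ satisfy Hypothesis~\ref{h1}. If $\sup_u\|\tilde f(\cdot,\cdot,u)-f(\cdot,\cdot,u)\|_3$ is small enough, then $\tilde f$ satisfies Hypotheses~\ref{h2} and~\ref{h3}.
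\end{proposition}

\begin{proof}
For the finitely many controls in the preceding proof, the flows of $\tilde f$ and $f$ are $C^1$-close, uniformly in the initial measure. So (i) and (ii) hold for $\pm\tilde f$, with the bounds $(1+\theta)/2$ and $\varrho_0$ in place of $\theta$ and $\varrho_0/2$. The first property is Hypothesis~\ref{h2}(a). Applying the second and then iterating the first gives Hypothesis~\ref{h2}(b).

The vector fields of the two systems for $2$-jets are $C^1$-close on compact sets. Hence Hypothesis~\ref{h3}(b) persists with a nearby $t^*$, and one neighborhood $O$ serves for all small perturbations. The finitely many controls leading into $O$, forward and backward in time, still do so. This gives Hypothesis~\ref{h3}(a).
\end{proof}

\section{Controllability in polynomial time}\label{s:main}

\begin{theorem}\label{th:main}
Assume Hypotheses~\ref{h1}--\ref{h3}. There is $\gamma>0$ with the following property. Let $\mu\in\PQ$, $\ell\geq1$ and $\eps\in(0,1/2]$, let $A\subset Q$ be Borel, and let $T:A\to Q$ be $\ell$-Lipschitz. Then some control $w$ satisfies
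\[
|w|\leq(\ell/\eps)^\gamma,\qquad\mu\big\{x\in A:\ \rho(\Phi^w_\mu x,Tx)>\eps\big\}\leq\eps .
\]
\end{theorem}

\begin{remark}
For an empirical measure, \eqref{dyn} is a system of finitely many interacting agents. The bound does not involve their number.
\end{remark}

The proof uses three lemmas. We identify a neighborhood of $p$ with a neighborhood of $0\in\rd$ by a chart in which $|x-y|/2\leq\rho(x,y)\leq2|x-y|$. The first lemma says that the $2$-jet of the flow can be prescribed exactly as soon as most of the mass is near $p$.

\begin{lemma}\label{l:feedback}
There are $r_0,\kappa_0,\eta\in(0,1)$ and $L>0$ with the following property. Call $m$ \emph{concentrated} if $m(B_{r_0})\geq1-\kappa_0$. Let $\sigma:\rd\to\rd$ be a polynomial map of degree at most $2$ whose coefficients are within $\eta$ of those of $\Id$. To each concentrated $m$ one can assign a control of duration at most $L$ whose flow from $m$ equals $F_{m,\sigma}=\sigma+E_{m,\sigma}$ on $B_{r_0}$, where $E_{m,\sigma}(0)=0$ and
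\begin{equation}\label{rem}
|E_{m,\sigma}(x)-E_{m',\sigma}(y)|\leq Ls^2|x-y|+Ls^3W_2(m,m'),\qquad x,y\in B_s,\ s\leq r_0 .
\end{equation}
\end{lemma}

\begin{proof}
In Hypothesis~\ref{h3}(b), freeze some of the durations so that the differential with respect to the others is invertible. A concentrated measure satisfies $W_2(m,\delta_p)\leq2r_0+\sqrt{\kappa_0}$. For small $r_0,\kappa_0,\eta$, Proposition~\ref{p:flows} and the implicit function theorem give a solution $t=t(m,\sigma)$ of the equation $j^2_p\Phi^{w(t)}_m=j^2_0\sigma$ that is Lipschitz in $m$. The remainder $E_{m,\sigma}$ has zero $2$-jet at the origin. As an element of $C^3(B_{r_0})$, it is bounded and Lipschitz in $m$. Taylor's formula gives \eqref{rem}.
\end{proof}

We call one use of such a control a \emph{step}. The second lemma, proved in Appendix~\ref{s:sort}, rearranges a sufficiently small cluster.

\begin{lemma}\label{l:sort}
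There is $b>0$ with the following property. Let $n\geq2$ be an integer, $N\leq n$ and $0<s\leq n^{-b}$. Let $K_1,\dots,K_N\subset B_1$ be compact sets at mutual distances at least $1/n$, let $\zeta_1,\dots,\zeta_N\in B_1$, and let $m(B_s)\geq1-\kappa_0$. Then there are a control $w$ with $|w|\leq n^b/s$ and compact sets $K_i'\subset K_i$ such that
\[
\sum_im\big(s(K_i\setminus K_i')\big)\leq\frac1n,\qquad |s^{-1}\Phi^w_m(sy)-\zeta_i|\leq\frac1n\quad\text{for }y\in K_i'.
\]
\end{lemma}

\begin{lemma}\label{l:cells}
For $\mu\in\PQ$ and $h,\kappa\in(0,1/2]$, there are $N\leq Ch^{-d}$ compact sets of diameter at most $4h$, at mutual distances at least $c\kappa h^{d+1}$, whose union has $\mu$-measure at least $1-\kappa$.
\end{lemma}

\begin{proof}
Take an $h$-net $x_1,\dots,x_N$ and put $\beta=h\kappa/N$. By the pigeonhole principle, there is $r_i\in[h,2h]$ such that the shell $\{r_i<\rho(\cdot,x_i)<r_i+\beta\}$ has mass at most $\kappa/N$. The sets
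$\mathbb B_{r_i}(x_i)\setminus\bigcup_{j<i}\{\rho(\cdot,x_j)<r_j+\beta\}$
are $\beta$-separated and cover the complement of the shells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\lambda<1$ so close to $1$ that Lemma~\ref{l:feedback} applies to $\lambda^{\pm1}\Id$. Write $F^-_m=F_{m,\lambda\Id}$ and $F^+_m=F_{m,\lambda^{-1}\Id}$. Fix $r>0$ such that
\begin{equation}\label{r}
3r\leq r_0,\qquad\lambda(1+4Lr^2)\leq1,\qquad\sum_{j\geq0}\theta_j\leq\tfrac12,\quad\text{where }\theta_j=4Lr^2\lambda^{2j-1}.
\end{equation}
Then $\prod(1+\theta_j)\leq2$ and $\prod(1-\theta_j)\geq1/2$. Put $h=\eps/(8\ell)$ and $\kappa=h^a$. The exponent $a\ge1$ will be large and will depend only on the system. The constants $C,C_1$ below do not depend on $a$. We require from the start that $3\kappa\leq\kappa_0$ and $2\kappa\le r$.

\textit{Step 1: the last part of the control.}
Take the sets $K_1,\dots,K_N$ from Lemma~\ref{l:cells}. Call $K_i$ \emph{heavy} if $\mu(K_i)\geq h/(2N)$. The other sets have total mass at most $h/2$, so a heavy set exists. For heavy $K_i$, choose $y_i\in T(K_i\cap A)$, or any point if $K_i\cap A$ is empty. For the other indices, let $y_i$ be the point chosen for some heavy set. Put
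\[
\alpha_i=\frac{\mu(K_i)}{\sum_j\mu(K_j)},\qquad\nu(z)=\sum_i\alpha_i\delta_{z_i}\quad\text{for }z\in Q^N.
\]
Every $y_i$ is an atom of $\nu(y)$ of mass at least $h/(2N)$. Apply Proposition~\ref{p:gather} to $-f$ and $\nu(y)$, with the parameter $\min\{h/(4N),r/2\}$. It brings \emph{every} $y_i$ to a point $z^0_i\in B_r$. Reversing time, we obtain a control $w_+$ with $|w_+|\leq C\log(1/h)$ and $\Phi^{w_+}_{\nu(z^0)}(z_i^0)=y_i$. By \eqref{lip},
\begin{equation}\label{last}
\rho(\Phi^{w_+}_mx,y_i)\leq h^{-C_1}\big(\rho(x,z^0_i)+W_2(m,\nu(z^0))\big)\qquad\text{for all }x,m,i.
\end{equation}

\textit{Step 2: a reference trajectory.}
We construct configurations $z^1,z^2,\dots$ such that
\begin{equation}\label{back}
F^+_{\nu(z^{j+1})}(z^{j+1}_i)=z^j_i,\qquad|z^j_i|\leq2r\lambda^j .
\end{equation}
Given $z^j$, let $s=\max_i|z^j_i|\le2r\lambda^j$ and consider on $B_s^N$ the continuous map
\[
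z\mapsto\Big(z_i+\lambda\big(z^j_i-F^+_{\nu(z)}(z_i)\big)\Big)_{i\leq N}.
\]
By \eqref{rem} and \eqref{r}, its components have norm at most $\lambda s(1+Ls^2)\leq s$. Brouwer's theorem gives a fixed point $z^{j+1}$. It satisfies the equation in \eqref{back}, and $\max_i|z^{j+1}_i|\leq\lambda(1+\theta_j)s$. Multiplying these inequalities gives the bound in \eqref{back}.

\textit{Step 3: concentration and rearrangement.}
By Proposition~\ref{p:gather}, a control of duration at most $C\log(1/\kappa)$, applied to $\mu$, has a flow $\Psi$ with $\mu(\Psi^{-1}B_r)\geq1-\kappa$. We continue with steps $F^-_m$, where $m$ is always the current measure. Let $H_j$ be the composition of the first $j$ of them. Then $H_j(0)=0$ and
\begin{equation}\label{bilip}
\tfrac12|x-y|\leq\lambda^{-j}|H_jx-H_jy|\leq2|x-y|,\qquad x,y\in B_r .
\end{equation}
Indeed, \eqref{bilip} implies $H_j(B_r)\subset B_{2r\lambda^j}$, so the current measure is concentrated. By \eqref{rem}, the next step multiplies the middle term of \eqref{bilip} by a factor in $[1-\theta_j,1+\theta_j]$, and induction applies.

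By \eqref{lip} and \eqref{bilip}, the compact sets
\[
\tilde K_i=\lambda^{-k}H_k\big(\Psi(K_i)\cap B_r\big)\subset B_1
\]
are $\kappa^C$-separated, \emph{whatever the value of $k$}. Choose an integer $n\le\kappa^{-C}$ such that this separation is at least $1/n$ and $n\geq\max\{N,1/\kappa\}$. Then let $k$ be the least integer with $\lambda^k\leq n^{-b}$. After $k$ contracting steps, we apply Lemma~\ref{l:sort} with $s=\lambda^k$, the sets $\tilde K_i$ and the points $\zeta_i=\lambda^{-k}z^k_i$.

Let $G_k$ be the whole flow constructed so far. There are compact sets $A_i\subset K_i$ with
\[
\sum_i\mu(A_i)\geq1-3\kappa,\qquad|G_k(x)-z^k_i|\leq\lambda^k\kappa\quad\text{for }x\in A_i .
\]

\textit{Step 4: expansion.}
For $j=k-1,\dots,0$, put $m_{j+1}=G_{j+1}\sharp\mu$ and $G_j=F^+_{m_{j+1}}\circ G_{j+1}$. Let $m_0=G_0\sharp\mu$ and
\[
e_j=\lambda^{-j}\sup\{|G_j(x)-z^j_i|:\ i\leq N,\ x\in A_i\}.
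\]
Since $\mu(A_i)\leq\alpha_i$, we can couple $G_j\sharp(\mu|_{A_i})$ with mass at $z^j_i$ and the remaining mass arbitrarily. This gives
\begin{equation}\label{coupling}
W_2(m_j,\nu(z^j))\leq2\lambda^je_j+\sqrt{3\kappa}.
\end{equation}
Suppose that $e_{j+1}\leq r$. Then the sets $G_{j+1}(A_i)$ lie in the ball of radius $3r\lambda^{j+1}$. So $m_{j+1}$ is concentrated and $G_j$ is defined. Using \eqref{rem} on this ball, together with \eqref{back} and \eqref{coupling}, we get
\[
e_j\leq e_{j+1}+C\lambda^{2j}(e_{j+1}+\sqrt\kappa).
\]
The product $\prod_j(1+C\lambda^{2j})$ converges and $e_k\leq\kappa$. Hence $e_j\leq C\sqrt\kappa$, with a constant independent of $j$ and $k$. For large $a$ this is at most $r$, so the induction continues down to $j=0$.

\textit{Step 5: conclusion.}
Finally we apply $w_+$, and denote the whole control by $w$. By \eqref{last} and \eqref{coupling}, for $a$ large enough,
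\[
\rho(\Phi^w_\mu x,y_i)\leq Ch^{-C_1}\sqrt\kappa\leq h,\qquad x\in A_i .
\]
If $K_i$ is heavy and $x\in A_i\cap A$, then $\rho(\Phi^w_\mu x,Tx)\leq h+4\ell h\leq\eps$. The remaining points of $A$ have mass at most $3\kappa+h/2\leq\eps$. The total duration is at most $C\log(1/\kappa)+2Lk+n^{2b}/\lambda$. This is bounded by a fixed power of $1/h$, and hence of $\ell/\eps$.
\end{proof}

\section{Rank condition}\label{s:rank}
Let $g_0,\dots,g_k\in\XX$, and consider
\begin{equation}\label{affine}
f(x,m,u)=g_0(x,m)+\sum_{i=1}^ku_ig_i(x,m),\qquad U=[-R,R]^k .
\end{equation}
Let $\mathfrak g$ be the linear span of $g_1,\dots,g_k$ and their iterated brackets \eqref{bracket}, and let $\mathfrak g_m=\{g_m:g\in\mathfrak g\}$. We say that the \emph{rank condition} holds if, for every $m\in\PQ$:
\begin{enumerate}
\item[(R1)] for all $x\neq y$, the evaluation map $\mathfrak g_m\to T_xQ\oplus T_yQ$ is onto;
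\item[(R2)] for all $x$, every $2$-jet of a vector field at $x$ is the jet of an element of $\mathfrak g_m$.
\end{enumerate}

\begin{theorem}\label{th:rank}
Assume the rank condition. There is a constant $C$, depending only on $g_1,\dots,g_k$, such that \eqref{affine} satisfies Hypotheses~\ref{h1}--\ref{h3} whenever $R>C\|g_0\|_3$.
\end{theorem}

\begin{proof}
Rescaling time replaces $(g_0,R)$ by $(g_0/R,1)$. By Proposition~\ref{p:stable}, it suffices to treat $g_0=0$ and $R=1$. Then $f$ and $-f$ have the same trajectories.

Fix $\mu,x,y$, and let $\mathcal K$ be the closure of the set of all quadruples
\[
\big(\Phi^w_\mu x,\ D\Phi^w_\mu(x),\ \Phi^w_\mu y,\ w\mu\big).
\]
By continuity, every control maps $\mathcal K$ into itself. By Proposition~\ref{p:flows}(iii), so does the flow of every $g\in\mathfrak g$.

The Hilbert--Schmidt norm of the second component has compact sublevel sets in $\mathcal K$. It therefore attains its minimum, say at $(x',P,y',m)$. By (R2), there is $g\in\mathfrak g$ with $g_m(x')=0$ and $\nabla g_m(x')=-\Id$. Along its flow, the covariant derivative of the second component at time zero is $-P$. Minimality forces $P=0$, which proves Hypothesis~\ref{h2}(a).

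For Hypothesis~\ref{h2}(b), omit the second component from the definition of $\mathcal K$ and minimize $\rho(x',y')$ over the resulting compact invariant set. Suppose the minimum is positive and is attained at $(x',y',m)$. By (R1), there is $g\in\mathfrak g$ such that $g_m(y')=0$ and $g_m(x')$ is the unit tangent of a shortest geodesic from $x'$ to $y'$. Its flow decreases the distance, a contradiction.

For $g\in\XX$, consider the vector field
\[
j^2_p\Phi\mapsto j^2_p\big(g(\Phi(\cdot),\delta_{\Phi(p)})\big)
\]
on the manifold of invertible $2$-jets at $p$. It is the image under $j^2_p$ of the field $\hat g$ of Proposition~\ref{p:flows}, taken with $\mu=\delta_p$. Hence this correspondence preserves brackets. By (R2), the system for $2$-jets is bracket generating, and so is the one-particle system. The classical Chow--Rashevskii theorem gives Hypothesis~\ref{h3}(a).

For a bracket generating system, some concatenation of flows with positive durations, starting at a given point, has an endpoint map that is a submersion in the durations. This is the construction in Krener's theorem \cite[Chapter~8]{ASa}. Take such a control starting at $j^2_p\Id$, and append the same control in reverse order with opposite signs. The appended part acts as a diffeomorphism on jets and leads back to $j^2_p\Id$. This proves Hypothesis~\ref{h3}(b).
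\end{proof}

\begin{remark}
The order of the jets cannot be lowered. The projective vector fields on $\mathbb{RP}^d$ satisfy (R1) and span all $1$-jets, but a measure carried by a line stays on a line. Condition (R1) cannot be omitted: fields lifted from $\mathbb{RP}^d$ to the sphere may satisfy (R2), but they preserve antipodal symmetry. Some lower bound on $R$ is also needed, because a weak control cannot leave a sink of the drift.
\end{remark}

\section{Generic systems}\label{s:generic}

\begin{theorem}\label{th:generic}
The pairs $(g_1,g_2)$ for which the dynamics $u_1g_1+u_2g_2$, $u\in[-1,1]^2$, satisfies Hypotheses~\ref{h2} and~\ref{h3} form an open and dense subset of $\XX^2$. The same is true in $\VQ^2$.
\end{theorem}

As in Theorem~\ref{th:rank}, any drift from $\XX$ may then be added, provided the bound on the control is large enough.

We use two standard facts. First, given $n$ and $k$, some finite-dimensional space $V\subset\VQ$ realizes arbitrary $k$-jets at any $n$ distinct points. To obtain it, embed $Q$ in a Euclidean space and multiply a finite spanning family of fields by polynomials of bounded degree. Second, let $\Theta(z,v)$ be smooth in $z\in Z$, and affine and surjective in a finite-dimensional parameter $v$. By Sard's theorem, for almost every $v$ the map $\Theta(\cdot,v)$ avoids any given finite union of submanifolds of codimension greater than $\dim Z$.

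\begin{proof}[Proof of Theorem~\ref{th:generic}]
Openness is Proposition~\ref{p:stable}. By Theorem~\ref{th:rank}, it remains to achieve the rank condition by arbitrarily small perturbations. Steps 1--3 do this in $\XX^2$, and Step 4 in $\VQ^2$.

\textit{Step 1.} We arrange that no measure $m$ is carried by the common zeros of $g_1(\cdot,m)$ and $g_2(\cdot,m)$.

Take a finite partition of $Q$ into small Borel sets $S_j\ni y_j$, $j\le J$. Put $\psi_j=e^{\tau\Delta}\mathbf 1_{S_j}$ and $Pm=\sum_j(\int\psi_j\,dm)\delta_{y_j}$. The dual operator satisfies
\[
\|P^*\varphi-e^{\tau\Delta}\varphi\|_{C^k}\leq C_{\tau,k}\max_j\operatorname{diam}(S_j)\,\|\varphi\|_{C^1}.
\]
If $\tau\to0$ and the mesh tends to zero fast enough, then $P^*\to\Id$ uniformly on bounded subsets of $C^\infty(Q)$, and $Pm\to m$ uniformly in $m$. Up to normalization, the derivatives of $g(x,Pm)$ in $m$ are obtained by applying $P^*$ to $\delta^jg(x,Pm;\cdot)$ in each variable $y_i$. So $g(x,Pm)\to g(x,m)$ in $\XX$. We may therefore assume that $g_1,g_2$ depend on $m$ only through $J$ moments.

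Now add fields $v_1,v_2\in V$, where $V$ realizes arbitrary values at $J+1$ points. If some measure is carried by its common zeros, then Carath\'eodory's theorem gives another such measure, with the same moments and with $n\leq J+1$ atoms. Measures with $n$ atoms have $nd+n-1$ parameters. The vanishing of both fields at the atoms consists of $2nd$ equations, which are surjective in $(v_1,v_2)$. So almost every pair $(v_1,v_2)$ has the required property.

\textit{Step 2.} Say that $v\in\VQ$ \emph{preserves} $m$ if $\int v\varphi\,dm=0$ for all smooth $\varphi$. Such fields form a Lie algebra. We arrange that no $m$ is preserved by both $g_1(\cdot,m)$ and $g_2(\cdot,m)$.

By Step 1, $\PQ$ is a finite union of compact sets $\mathcal K$ of the following kind: there are $X\in\{g_1,g_2\}$ and $\varphi\in C^\infty(Q)$ such that $\chi=X_m\varphi$ is nonzero in $L^2(m)$ for all $m\in\mathcal K$. This property is stable under small perturbations of the pair. So is the absence of a commonly preserved measure in $\mathcal K$. We may therefore treat the sets $\mathcal K$ one at a time.

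Let $Y$ be the other field of the pair, let $n$ be a large multiple of $4$, and put
\[
Y'=Y+\omega^{1-n}\cos(\omega\varphi)\nabla\varphi .
\]
As $\omega\to\infty$, we have $\|Y'-Y\|_{n-2}\to0$. Moreover, uniformly on $Q\times\mathcal K$,
\begin{align*}
Z_1&:=\omega^{-1}\ad_{X_m}^nY'_m=\chi^n\cos(\omega\varphi)\nabla\varphi+O(1/\omega),\\
Z_2&:=\omega^{-2}\ad_{X_m}^{n+1}Y'_m=-\chi^{n+1}\sin(\omega\varphi)\nabla\varphi+O(1/\omega).
\end{align*}
If $X_m$ and $Y'_m$ preserved $m$, then so would $Z_1$ and $Z_2$. Hence
\[
0=\frac1\omega\int\Big[Z_1\big(\chi^2\sin\omega\varphi\big)+Z_2\big(\chi\cos\omega\varphi\big)\Big]dm=\int\chi^{n+2}|\nabla\varphi|^2dm+O(1/\omega).
\]
The last integral has a positive minimum on $\mathcal K$, so this is impossible for large $\omega$.

\textit{Step 3.} By Step 2, $\PQ$ is a finite union of compact sets $\mathcal K$ of a new kind: there are $X\in\{g_1,g_2\}$ and a functional $\phi(m)=\int\varphi\,dm$ such that $\chi=D_X\phi$ does not vanish on $\mathcal K$. Given $v\in\VQ$, replace the other field $Y$ by
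\[
Y'(x,m)=Y(x,m)+\omega^{1-n}\cos(\omega\phi(m))\,v(x),
\]
with $n$ as before. Again $\|Y'-Y\|_{n-2}\to0$. For a scalar function $a(m)$, formula \eqref{bracket} gives $\nb{X}{aZ}=(D_Xa)Z+a\nb{X}{Z}$. Bracketing $Y'$ with $X$ either $n$ or $n+1$ times, we find that the space $\mathfrak g_m$ of the new pair contains
\[
\chi(m)^n\cos(\omega\phi(m))\,v+O(1/\omega),\qquad\chi(m)^{n+1}\sin(\omega\phi(m))\,v+O(1/\omega).
\]
The errors are now measured in $C^2(Q)$, because the oscillating factors do not depend on $x$. A linear combination with bounded coefficients equals $v+O(1/\omega)$. Thus, for any $\beta>0$, we can arrange that
\[
\operatorname{dist}_{C^2}(v,\mathfrak g_m)<\beta\qquad\text{for all }m\in\mathcal K .
\]
By compactness, this property is witnessed by finitely many brackets, so it is stable. We arrange it successively for each $\mathcal K$ and each $v$ in a basis of a space $V$ that realizes arbitrary $2$-jets at two points.

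It remains to see that, for small $\beta$, every $\beta$-perturbation of this basis in $C^2$ spans a space satisfying (R1) and (R2). For (R2), and for (R1) away from the diagonal, this follows from compactness. If $x,y\to x_0$ and $(y-x)/|y-x|\to e$ in a chart, then
\[
\Big(v(x),\frac{v(y)-v(x)}{|y-x|}\Big)\to\big(v(x_0),Dv(x_0)e\big),
\]
uniformly on bounded subsets of $C^2$. The limit map is surjective on $V$. This gives (R1) near the diagonal.

\textit{Step 4.} For a local pair, add $(v_1,v_2)\in V^2$, where $V$ realizes jets of sufficiently high order at two points. For almost every choice, the fields have no common zero. Then, for any $x\neq y$, one of the fields $X=g_1,\ g_2,\ g_1+g_2$ is nonzero at both points. Complete it by $Y=g_2,\ g_1,\ g_2$, respectively.

In coordinates near $x$ and near $y$ in which $X=\partial_1$, the $2$-jets of $\ad_X^{3j}Y$, $0\leq j<n$, consist of distinct derivatives of $Y$. Hence, for fixed $X$, varying $Y$ makes the matrix of these jets arbitrary. For large $n$, the matrices that do not span the $2$-jets at both points have codimension greater than $2d$. By the theorems of Sard and Fubini, the rank condition holds for almost every $(v_1,v_2)$.
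\end{proof}

\section{Estimates of the value function}\label{s:value}
We write $\Val_{\nu,\eps}$ for the value function of the target $\{m:W_2(m,\nu)\leq\eps\}$, where $\eps\in(0,1/2]$.

\begin{theorem}\label{th:value}
Assume Hypotheses~\ref{h1}--\ref{h3}.
\begin{enumerate}
\item[(i)] The measures reachable from $\mu$ and the push-forwards of $\mu$ by Borel maps have the same closure. In particular, $\Val(\mu)<\infty$ whenever $\mu$ is nonatomic and $M$ has nonempty interior.
\item[(ii)] There are $c,C>0$ such that, if $r\in(0,1/2]$ and $\mu(\mathbb B_r(x))\leq c\eps^{d+2}$ for all $x$, then
\[
\Val_{\nu,\eps}(\mu)\leq(\eps r)^{-C}\qquad\text{for all }\nu\in\PQ .
\]
\item[(iii)] For all $\mu$ and $q$, $\Val_{\delta_q,\eps}(\mu)\leq C\log(1/\eps)$. If $\mu$ is not a Dirac mass, then also $\Val_{\delta_q,\eps}(\mu)\geq c\log(1/\eps)-C_\mu$.
\item[(iv)] If $M=\{m:\int\psi\,dm=0\}$, where $\psi$ is continuous and takes both signs, then $\Val$ is bounded on $\PQ$.
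\end{enumerate}
\end{theorem}

\begin{proof}
(i) Every reachable measure is a push-forward of $\mu$. Conversely, a Borel map is a uniform limit of Borel maps with finitely many values. Each of these is Lipschitz on a finite union of disjoint compact sets of nearly full measure, so Theorem~\ref{th:main} applies. If $\mu$ is nonatomic, every probability measure is a push-forward of $\mu$.

(ii) Suppose that all balls of radius $r$ have mass at most $h^{d+2}$, where $h\le1/2$. Apply Lemma~\ref{l:cells} with the parameters $r/4$ and $h^2$. It gives sets $K_i$, each of mass at most $h^{d+2}$. Approximate $\nu$ within $h$ by a measure $\sum_{j\leq J}\beta_j\delta_{y_j}$ with $J\leq Ch^{-d}$.

Lay out in $[0,1]$ consecutive intervals of lengths $\mu(K_i)$, and also consecutive intervals of lengths $\beta_j$. Put $T=y_j$ on $K_i$ if the $i$th interval of the first kind starts in the $j$th interval of the second kind. The mass that is not matched in this way is at most $Jh^{d+2}+h^2\leq Ch^2$. The map $T$ is Lipschitz on $\bigcup K_i$ with constant $Ch^{-2}r^{-d-1}$. Theorem~\ref{th:main}, with accuracy $h^2$, gives $W_2(w\mu,\nu)\leq Ch$ and $|w|\le(hr)^{-C}$. Take $h=\eps/C$.

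(iii) The upper bound is Proposition~\ref{p:gather} with $\kappa=\eps^2/2$. By \eqref{lip},
\[
\iint\rho^2\,dm(t)\,dm(t)\geq ce^{-Ct}\iint\rho^2\,d\mu\,d\mu .
\]
On the target, the left side is at most $4\eps^2$. This gives the lower bound.

(iv) By Proposition~\ref{p:gather}, $\int\psi\,dm$ can be given either sign in bounded time. It is continuous along trajectories.
\end{proof}

The next theorem shows that a power of $1/\eps$ in (ii) is unavoidable.

\begin{theorem}\label{th:lower}
Let $Q$ be a flat torus and assume Hypothesis~\ref{h1}. Suppose that the fields $f(\cdot,m,u)$ extend holomorphically to a fixed complex strip and are uniformly bounded there. Then, for every $\mu$ and all small $\eps$,
\[
\sup_\nu\Val_{\nu,\eps}(\mu)\geq c\,\eps^{-d/(d+2)}.
\]
\end{theorem}

\begin{proof}
There is $t_0>0$ such that the flow of any relaxed control, over any time interval of length at most $t_0$, has two properties. It is $2$-Lipschitz, and it differs from the identity by a periodic function that is holomorphic and uniformly bounded on a smaller fixed strip. The Fourier coefficients of this function decay exponentially. By truncating and rounding them, we approximate all such flows within $\beta$, in the uniform norm, by a set of at most $\exp(C\log^{d+1}(1/\beta))$ maps.

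A flow of duration at most $kt_0$ is a composition of $k$ such flows. Replacing each by its approximation changes the composition by at most $2^k\beta$. Take $\beta=2^{-k}\eps$. If $\Val_{\nu,\eps}(\mu)<kt_0$ for all $\nu$, then $\PQ$ is covered by at most
\[
\exp\big(Ck(k+\log(1/\eps))^{d+1}\big)
\]
balls of radius $2\eps$.

On the other hand, take $J\geq c\eps^{-d}$ pairs of points, all $2J$ points being $10\eps$-separated. Choose one point from each pair and form the empirical measure. Two choices that differ in at least $J/4$ pairs give measures at distance at least $5\eps$. A greedy selection yields $e^{cJ}$ choices that pairwise differ in this way. Hence $(k+\log(1/\eps))^{d+2}\geq c\eps^{-d}$, and the theorem follows.
\end{proof}

\section{An example}\label{s:example}
Let $Q=\rd/2\pi\mathbb Z^d$, and let $\alpha\in\rd$ have rationally independent coordinates. For $j=1,\dots,d$, put $\Lambda_j=(3j,\dots,3j)+\{0,1,2\}^d$. Given any smooth kernel $\Gamma:Q^2\to\rd$, consider
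\[
f(x,m,u)=\int_Q\Gamma(x,y)\,m(dy)+u_1\alpha+u_2\sum_{j=1}^d\sum_{k\in\Lambda_j}\sin(k\cdot x)\,\partial_j,\qquad|u_1|,|u_2|\leq R .
\]
The fields $e^{\pm ik\cdot x}\partial_j$, $k\in\Lambda_j$, are eigenvectors of $\ad_\alpha$ with distinct eigenvalues. So each of them lies in the complexification of $\mathfrak g$. Thus the complexification contains
\[
e^{3ij(x_1+\dots+x_d)}P(e^{ix_1},\dots,e^{ix_d})\,\partial_j
\]
for every polynomial $P$ of degree at most $2$. These fields realize all $2$-jets at one point and all values at two points. The rank condition therefore holds.

Consequently, for $R>C\|\Gamma\|_{C^3}$, the two controls steer every nonatomic measure arbitrarily close to every measure. If $\Gamma$ is analytic and $\mu$ has a bounded density, then for small $\eps$
\[
c\,\eps^{-d/(d+2)}\leq\sup_\nu\Val_{\nu,\eps}(\mu)\leq\eps^{-C}.
\]

\appendix
\section{Properties of the flows}\label{s:flows}
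For $\mu\in\PQ$ and $g\in\XX$, put $\hat g(\Phi)=g(\Phi(\cdot),\Phi\sharp\mu)$.

\begin{proposition}\label{p:flows}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] The field $\hat g$ is smooth and complete on the Banach manifold $C^k(Q,Q)$. The map $g\mapsto\hat g$ takes the bracket \eqref{bracket} to the Lie bracket.
\item[(ii)] Under Hypothesis~\ref{h1}, estimates \eqref{lip} hold, also for relaxed controls. For fixed control values, $\Phi^{w(t)}_\mu\in C^k(Q,Q)$ is locally Lipschitz in $(t,\mu)$, and its derivative in $t$ exists and is jointly continuous.
\item[(iii)] For system \eqref{affine} with $g_0=0$, the flow of any $g\in\mathfrak g$ from any $\mu$, at any time, is a $C^k$-limit of flows $\Phi^w_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $Q$ in a Euclidean space and extend the fields by means of a tubular retraction, so that we work in an open subset of a Banach space. The definition of $\XX$ gives $\|g_m-g_{m'}\|_{C^k}\leq C\|g\|_{k+1}W_2(m,m')$, and likewise for every $\delta^jg$. It also gives
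\[
D\hat g(\Phi)\xi=D_xg(\Phi(\cdot),\Phi\sharp\mu)\,\xi+\int_QD_y\delta g\big(\Phi(\cdot),\Phi\sharp\mu;\Phi(y)\big)\xi(y)\,\mu(dy).
\]
Higher derivatives are computed in the same way, and the bracket identity follows from this formula. A solution is given by the flow of a time-dependent field that is bounded in every $C^k$, so it exists for all times. This proves (i).

For \eqref{lip}, apply Gronwall's inequality first to the $L^2$ distance between trajectories whose initial points are optimally coupled, and then to individual trajectories. Since $\xi$ is of class $C^1$, both $\hat g$ and $D\hat g$ are locally Lipschitz in $(\Phi,\mu)$. The rest of (ii) is the usual theorem on the dependence of solutions on parameters.

For (iii), consider the set of $g\in\XX$ whose flows have the stated property for all initial measures and all times. It contains $g_1,\dots,g_k$. A finite concatenation of flows of such fields is also a limit of controlled flows: approximate the last one first, and use continuity in the initial measure. By (i), the Lie--Trotter and commutator formulas show that the set is closed under linear combinations and brackets.
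\end{proof}

\section{Rearranging a small cluster}\label{s:sort}
We prove Lemma~\ref{l:sort}. Say that a map $G$ is \emph{realized on $B_R$ at scale $s$ with error $\beta$} if $sR\leq r_0$ and, for each $m$ with $m(B_{sR})\geq1-\kappa_0$, some concatenation $w$ of steps from Lemma~\ref{l:feedback} satisfies
\[
|s^{-1}\Phi^w_m(sy)-G(y)|\leq\beta,\qquad y\in B_R .
\]

\smallskip\noindent\textbf{Composition rule.} Let $G_1,\dots,G_k$ be realized on $B_{R+1}$ at scale $s$ with error $\beta$. Suppose that $R'\leq R$ and that every $G_j\circ\dots\circ G_1$ maps $B_{R'}$ into $B_R$. Suppose also that every product of consecutive factors is defined and $\Lambda$-Lipschitz on $B_{R+2}$, where $\Lambda\geq1$ and $k\Lambda\beta\leq1$. Then $G_k\circ\dots\circ G_1$ is realized on $B_{R'}$ with error $k\Lambda\beta$, and the numbers of steps add up.

Indeed, each error is multiplied by at most $\Lambda$ by the subsequent exact maps. By induction, the total error after $j$ factors is at most $j\Lambda\beta\le1$. So the rescaled cluster stays in $B_{R+1}$, and the next factor can be realized.

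\smallskip
A \emph{family} is a sequence of sets indexed by the integers $n\geq2$. A quantity is \emph{moderate} if it is at most $n^C$ on the $n$th set, for some $C$.

A family of maps is \emph{cheap on $B_R$} if for every $a$ there is $b$ such that each map of the $n$th set is realized on $B_R$, at every scale $s\leq n^{-b}$, with error $n^{-a}$ and in at most $n^b/s$ steps. Products of a moderate number of cheap maps are cheap, provided the composition rule applies with a fixed radius and moderate $\Lambda$. A family is also cheap if, for every $a$, it can be approximated within $n^{-a}$ by a cheap family.

A family of vector fields on $\rd$ is \emph{cheap} if its $C^k(B_R)$ norms are moderate for all $k$ and $R$, and if for every $R$ there is $c$ such that the flows $e^{tv}$, $|t|\leq n^{-c}$, are cheap on $B_R$. A single field is regarded as a constant family.

\begin{proof}[Proof of Lemma~\ref{l:sort}]
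\textit{Step 1: quadratic fields.}
Let $v$ be a polynomial field of degree at most $2$, with coefficients of modulus at most $\eta$. For $s\leq1$, Lemma~\ref{l:feedback} applies to $\sigma(x)=x\pm s^2v(x/s)$. By \eqref{rem},
\[
s^{-1}F_{m,\sigma}(sy)=y\pm sv(y)+O(s^2)
\]
on each fixed ball, uniformly over concentrated $m$. So one step realizes $e^{\pm sv}$ with error $O(s^2)$. By the composition rule, for small $|t|$, the map $e^{tv}$ is realized with error $O(s)$ in $\lfloor|t|/s\rfloor$ steps. Thus $v$ is cheap.

\textit{Step 2: sums and brackets.}
Brackets of cheap fields are cheap. So are linear combinations of a moderate number of fields from a cheap family, with moderate coefficients.

To see this, for $v=\sum c_iv_i$ let $G$ be the product of the flows $e^{(t/k)c_iv_i}$. For $v=[v_1,v_2]$, let $G$ be the commutator of the two flows over time $\sqrt{|t|/k}$, ordered according to the sign of $t$. Let $|t|\leq n^{-c}$ with $c$ large. In both cases, Taylor's formula gives
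\[
G=\Id+\frac tk\,v+O\big(n^C(|t|/k)^{3/2}\big)\quad\text{in }C^1(B_{R+4}).
\]
A product of consecutive flows within $G^k$ consists of at most $k$ copies of $G$ and at most two incomplete copies. If $c$ is large enough, independently of $k$, every such product is $2$-Lipschitz on $B_{R+3}$ and moves points by at most $1$. Moreover, $|G^k-e^{tv}|\leq n^Ck^{-1/2}$ on $B_R$. Take for $k$ a large power of $n$ and apply the composition rule.

\textit{Step 3: polynomial fields.}
It is classical that, for $d\ge2$, the fields of degree at most $2$ generate all polynomial fields; see \cite{CLT} for a use of this fact in control. The induction from degree $k\geq2$ to $|\alpha|=k+1$ uses the following identities, in which $j\neq i$:
\begin{align*}
[y^{\alpha-e_i}\partial_i,\,y_i^2\partial_i]&=2y^\alpha\partial_i&&\text{if }\alpha_i=1,\\
[y_iy_j\partial_i,\,y^{\alpha-e_j}\partial_i]&=(\alpha_i-1)y^\alpha\partial_i&&\text{if }\alpha_j\geq1,\\
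[y_i^k\partial_j,\,y_iy_j\partial_i]&=y_i^{k+1}\partial_i-ky_i^ky_j\partial_j .
\end{align*}
Hence every fixed polynomial field is cheap. This argument gives no useful bound when the degree grows with $n$. The next two steps produce high frequencies with a bounded number of nested brackets.

\textit{Step 4: multiplication.}
For a function $a$ and fields $X,Y,v$, we have
\begin{equation}\label{mult}
[a^2X,[Y,v]]-2[aX,[aY,v]]+[X,[a^2Y,v]]=-2(va)\big((Ya)X+(Xa)Y\big).
\end{equation}
The left side is an expression of the type called a differentiator in \cite{BF}. Neither side changes when a constant is added to $a$, so it suffices to check \eqref{mult} at a point where $a=0$. There the three terms equal $0$, $-2(va)(Ya)X$ and $-2(va)(Xa)Y$.

Call a family of functions $\phi$ cheap if $\phi X$ is cheap for each fixed polynomial field $X$. Complex functions are treated through their real and imaginary parts. Let $v$ and $\phi$ be cheap. Apply \eqref{mult} with $a=y_j$, $Y=\partial_j$, and $\phi X$ in place of $X$. By Step 2, the field $v_j\phi\,(X+X_j\partial_j)$ is cheap. The map $X\mapsto X+X_j\partial_j$ is a bijection on polynomial fields, so the function $v_j\phi$ is cheap. Taking $\phi=1$, we see that components of cheap fields are cheap. Taking $v=\phi'\partial_j$, we see that the product of two cheap functions is cheap.

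\textit{Step 5: high frequencies.}
Write $z=y_1+iy_2$. The twist $S_\omega:z\mapsto e^{i\omega|z|^2}z$, which fixes the other coordinates, is the time-$\omega$ flow of a fixed cubic field. It preserves every ball $B_R$, and its Lipschitz constant there is at most $1+2R^2|\omega|$. By the composition rule, the twists with moderate $|\omega|$ are cheap on every ball. The fields $v=(S_\omega)_*\partial_1$ have flows $S_\omega\circ e^{t\partial_1}\circ S_{-\omega}$, so they are cheap too. In complex notation,
\[
v=e^{i\omega|z|^2}+2i\omega z\operatorname{Re}\big(\bar ze^{i\omega|z|^2}\big),\qquad\text{whence}\qquad e^{i\omega|z|^2}=v-2i\omega z\operatorname{Re}(\bar zv).
\]
By Steps 2 and 4, the functions $e^{i\omega|z|^2}$ are cheap. The twist centered at $z=-1$ gives the same for $e^{i\omega|z+1|^2}$. Since $|z+1|^2-|z|^2=2y_1+1$, the functions $e^{i\omega y_1}$ are cheap. The other coordinates are treated in the same way. By Steps 2 and 4 again, trigonometric polynomial fields of fixed period, with moderate degree and coefficients, are cheap.

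\textit{Step 6: elementary maps.}
An \emph{elementary map} replaces one coordinate $y_j$ by $\tau y_j+P$ and leaves the others unchanged. Here $\tau\in(0,1]$, the function $P$ depends only on the other coordinates, $|P|\leq2$, and both $1/\tau$ and the Lipschitz constant of $P$ are moderate. Such maps are cheap on every ball.

Indeed, multiplication of $y_j$ by $\tau$ is the flow of $-y_j\partial_j$ over time $\log(1/\tau)$, and all partial flows are $1$-Lipschitz. Next, cut $P$ off outside a large ball and extend it periodically. For every $a$, a Fej\'er mean $\tilde P$ of moderate degree approximates it within $n^{-a}$ and satisfies $|\tilde P|\le2$. The field $\tilde P\partial_j$ is cheap by Step 5. Its flows over times in $[0,1]$ are shears, which move points by at most $2$ and have moderate Lipschitz constants. The composition rule applies in both cases.

\textit{Step 7: the rearrangement.}
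Move each $\zeta_i$ by at most $1/(2n)$ so that the second coordinates $\zeta_{i,2}$ become distinct multiples of $1/(4n^2)$. This is possible because $N\leq n$.

Put $\beta=1/(2d^2n^2)$. For each coordinate, cut $\rd$ into consecutive open slabs of width $\beta$, and group the slabs by their index modulo $dn$. One group has mass at most $1/(dn)$ for the measure $E\mapsto m(s(E\cap B_1))$. Remove this group for each coordinate, and let $K_i'$ be what remains of $K_i$. The mass removed is at most $1/n$. The rest of $\rd$ is a grid of closed cubes of diameter less than $1/n$, separated by gaps of width $\beta$. Each cube meets at most one $K_i'$.

We now apply $d+1$ elementary maps. In each of them, $P$ is prescribed to be constant on certain sets whose mutual distances have moderate reciprocals. It then has a Lipschitz extension of the required kind.

First, let $J$ be the number of columns of cubes, parallel to the first axis, that meet $B_1$. This number is moderate. Replace $y_1$ by $y_1/(4J)+P(y_2,\dots,y_d)$, where $P$ takes the values $1/J,2/J,\dots,1$ on these columns. The first coordinates of the images of different $K_i'$ are now $\beta/(4J)$-separated.

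Second, put $\tau=1/(16dn^2)$. For $j=2,\dots,d$, replace $y_j$ by $\tau y_j+P(y_1)$, where $P=\zeta_{i,j}$ on the image of $K_i'$. The second coordinates of the images are now $1/(8n^2)$-separated.

Third, replace $y_1$ by $\tau y_1+P(y_2)$, where $P=\zeta_{i,1}$ on the image of $K_i'$.

The composition sends $K_i'$ to within $2\tau\sqrt d\leq1/(4n)$ of the modified point $\zeta_i$. By Step 6, these compositions, taken over all admissible data, form a cheap family on $B_1$. We realize the composition with error $n^{-3}\le1/(4n)$. Each step lasts at most $L$, so the lemma follows after increasing $b$.
\end{proof}

\end{document}
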